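\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newenvironment{demo}[1]{%
  \trivlist
  \item[\hskip\labelsep
        {\it #1.}]
}{%
\hfill\qedsymbol
  \endtrivlist
}

\newcommand\GL{\mathbf{GL}}
\newcommand\Symp{\mathbf{Sp}}
\newcommand\Sym{\mathfrak{S}}
\newcommand\End{\operatorname{End}}
\newcommand\Arr{\operatorname{Arr}}
\newcommand\Cyc{\operatorname{Cyc}}
\newcommand\tr{\operatorname{tr}}
\newcommand\sgn{\operatorname{sgn}}
\newcommand\twedge{{\textstyle\bigwedge}}
\newcommand\ep{\varepsilon}
\newcommand\rev[1]{\overline{#1}}

\allowdisplaybreaks

\title{
A Restriction Rule for Trace Identities
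and the Minimal Degree of Identities of Skew Matrices for the Symplectic Involution
}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that, in characteristic zero, the least degree of a polynomial identity
satisfied by the subspace $\mathfrak{sp}_{2n}$ of the algebra of $2n \times 2n$ matrices is $4n-1$.
This closes the gap between the bounds $3n+1$ and $4n-1$ of Giambruno and Valenti.
The main tool is a restriction rule from $\Symp_{2n}$ to $\Symp_2 \times \Symp_{2n-2}$,
which lowers the rank by one and the degree by four.
\end{abstract}

\section{%
Introduction
}

By the theorem of Amitsur and Levitzki \cite{AL}, the algebra of $N \times N$ matrices satisfies
the standard identity of degree $2N$ and no identity of smaller degree.
If the variables are restricted to matrices that are symmetric or skew with respect to an involution,
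then the degree may drop, and it is a long-standing problem to find by how much
(see the survey \cite{V}).
We solve this problem for the skew matrices of the symplectic involution,
that is, for the symplectic Lie algebra in its defining representation.

Let $F$ be a field of characteristic zero, and let $V_n$ be a $2n$-dimensional vector space over $F$
with a nondegenerate alternating form.
The \emph{symplectic involution} sends $a \in \End(V_n)$ to its adjoint $a^*$.
We put
$$
K_n = \{ a \in \End(V_n) : a^* = -a \} = \mathfrak{sp}_{2n},
\quad
H_n = \{ a \in \End(V_n) : a^* = a \}.
$$
A \emph{$*$-identity} is a nonzero polynomial $p(x_1, \dots, x_k ; h_1, \dots, h_s)$
in noncommuting variables that vanishes whenever $x_i \in K_n$ and $h_j \in H_n$.
The $x_i$ and the $h_j$ are called \emph{skew} and \emph{symmetric} variables respectively.
A $*$-identity in skew variables only is called an \emph{identity of $K_n$}.

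For the transpose involution, the symmetric $N \times N$ matrices have no identity of degree less than $2N$
(see \cite{MR}), while the skew ones satisfy the standard identity of degree $2N-2$ (\cite{K}, \cite{R}).
For the symplectic involution, Rowen \cite{R} showed that $H_n$ satisfies the standard identity of degree $4n-2$,
and Hill \cite{H} found an identity of $H_n$ of degree $4n-3$ for $n \ge 2$.
In the other direction, every $*$-identity has degree at least $2n+1$ (Giambruno \cite{G}),
and at least $2n+2$ if $n \ge 2$ (Drensky--Giambruno \cite{DG}).
The cases $n \le 2$ were studied in detail by D'Amour and Racine \cite{DR}.
For $K_n$, the best published bounds for general $n$ that we know of are the following.

\begin{theorem}
\label{thm:GV}
(Giambruno--Valenti \cite{GV})
Let $n \ge 2$.
\begin{enumerate}
\item[(1)]
$K_n$ has an identity of degree $4n-1$.
\item[(2)]
Every identity of $K_n$ has degree at least $3n+1$.
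\end{enumerate}
\end{theorem}

The two bounds differ as soon as $n \ge 3$.
We show that the upper bound is the true value for every $n$.

\begin{theorem}
(Theorem~\ref{thm:main2} below)
\label{thm:main}
Let $n$ be a positive integer.
\begin{enumerate}
\item[(1)]
The least degree of an identity of $K_n$ is $4n-1$.
\item[(2)]
A multilinear $*$-identity with $s$ symmetric variables has degree at least $4n-1-s$.
If $s=1$, then the least degree is exactly $4n-2$.
\end{enumerate}
\end{theorem}

Our contribution is the lower bounds.
We do not use Theorem~\ref{thm:GV}, since the identities needed for sharpness
have a short derivation, which we include.

Let us sketch the argument.
Suppose that $p = \sum_w c(w) w$ is a multilinear identity of $K_n$ of degree $4n-2$,
and that $K_{n-1}$ has no identity of degree $4n-6$.
We may assume that $p^* = -p$ or $p^* = p$.
We consider the trace identity $\tr(x_0 p) = 0$,
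where the new variable $x_0$ is skew in the first case and symmetric in the second.

The first ingredient is a restriction rule for the decomposition $V_n = V_1 \oplus V_{n-1}$
(Theorem~\ref{thm:rest}).
We let three variables act on $V_1$, let two variables exchange the summands,
and let the other $4n-6$ variables act on $V_{n-1}$.
If the latter are all skew, then we obtain identities of degree three for $2 \times 2$ matrices.
For three consecutive skew variables $x$, $y$, $z$, these say that
\begin{equation}
\label{eq:outline1}
\begin{gathered}
c(\cdots xyz \cdots) + c(\cdots zyx \cdots) = 0,
\\
c(\cdots xyz \cdots) + c(\cdots yzx \cdots) + c(\cdots zxy \cdots) = 0.
\end{gathered}
\end{equation}
If $x_0$ is skew, then (\ref{eq:outline1}) holds at every position.
If $x_0$ is symmetric, then we obtain (\ref{eq:outline1}) at the beginning of the words, together with
\begin{equation}
\label{eq:outline2}
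c(w) + c(\rho w) + c(\rho^2 w) = 0,
\end{equation}
where $\rho$ moves the first letter of a word to the end.

The second ingredient is that these relations force $c = 0$ in both cases
(Proposition~\ref{prop:five} and Theorem~\ref{thm:rotation}).
The only delicate situation is that of (\ref{eq:outline2}) with $4n-2$ divisible by $3$.
There we use the decomposition of the symmetric square of the Schur module of shape $(2,1)$.

Section~2 fixes notation and lists the classical facts that we need.
The restriction rule is proved in Section~3, and the two vanishing results in Section~4.
In Section~5 we combine them to determine the minimal degree.

\section{%
Preliminaries
}

This section contains our conventions on words and identities,
followed by standard material on the symplectic involution and on the general linear group.
General references for the latter are \cite{FH} and \cite{M}.

\subsection{%
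Combinatorics of words
}

For a finite set $X$ of letters, let $\Arr(X)$ be the set of words in which every letter of $X$ occurs exactly once,
and let $\Cyc(X)$ be the set of such words taken up to rotation.
The reversal of a word or a cyclic word $w$ is denoted by $\rev{w}$.
We define $\rho : \Arr(X) \to \Arr(X)$ by
$$
\rho(w_1 w_2 \cdots w_d) = w_2 \cdots w_d w_1.
$$

\begin{definition}
\label{def:type}
A function $c : \Arr(X) \to F$ is \emph{of type $(2,1)$ at $i$} if the following two conditions hold
for every $u\,xyz\,v \in \Arr(X)$, where $u$ is a word of length $i-1$ and $x$, $y$, $z$ are letters:
\begin{enumerate}
\item[(i)]
$c(u\,xyz\,v) + c(u\,zyx\,v) = 0$.
\item[(ii)]
$c(u\,xyz\,v) + c(u\,yzx\,v) + c(u\,zxy\,v) = 0$.
\end{enumerate}
\end{definition}

We shall use three times the following observation:
\begin{equation}
\label{eq:three}
\text{if each of three vectors is the sum of the other two, then all of them are zero.}
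\end{equation}

\subsection{%
Identities and trace identities
}

A multilinear polynomial in the letters of $X$ has the form $p = \sum_{w \in \Arr(X)} c(w) w$.
If $K_n$ has an identity of degree at most $d$, then it has a multilinear identity of degree exactly $d$:
linearize, and then multiply by new variables.

Let each letter $x \in X$ carry a sign $\ep(x) = \pm 1$.
The letters of sign $-1$ are called skew, and those of sign $+1$ symmetric.
An \emph{evaluation on $V_n$} assigns to each letter $x$ an operator $a_x \in \End(V_n)$ with $a_x^* = \ep(x) a_x$.
We write $a_w$ for the product of these operators along a word $w$.
If $\ep(X) = \prod_{x \in X} \ep(x)$, then we have
\begin{equation}
\label{eq:reversal}
a_w^* = \ep(X) a_{\rev{w}},
\quad
\tr a_{\rev{w}} = \ep(X) \tr a_w
\quad\text{for $w \in \Arr(X)$.}
\end{equation}

\begin{definition}
\label{def:cyclic}
A function $c : \Cyc(X) \to F$ is a \emph{cyclic identity of rank $n$} if the following two conditions hold:
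\begin{enumerate}
\item[(i)]
$c(\rev{w}) = \ep(X) c(w)$ for all $w \in \Cyc(X)$.
\item[(ii)]
$\sum_{w \in \Cyc(X)} c(w) \tr a_w = 0$ for every evaluation on $V_n$.
\end{enumerate}
\end{definition}

\subsection{%
The Pfaffian Cayley--Hamilton theorem
}

Let $A$ be a commutative $F$-algebra and $Z \in A \otimes H_n$.
The characteristic polynomial of $Z$ is the square of a monic polynomial $P_Z(t)$ of degree $n$,
which is given by a Pfaffian, and $P_Z(Z) = 0$ (see \cite{P} and \cite{R}).
By Newton's formulas, the non-leading coefficients of $P_Z(t)$ are polynomials without constant term
in $\tr Z, \dots, \tr Z^n$.
We need only the following consequence.

\begin{prop}
\label{prop:CH}
If $Z \in A \otimes H_n$ satisfies $\tr Z^i = 0$ for $1 \le i \le n$, then $Z^n = 0$.
\end{prop}

\subsection{%
Representation theory of $\GL(E)$
}

Let $E$ be a vector space with basis $e_1, \dots, e_6$,
and let $S_\lambda(E)$ be the Schur module associated with a partition $\lambda$.
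Polynomial representations of $\GL(E)$ are direct sums of Schur modules.
For partitions $\lambda$ and $\mu$ of $6$, the weight $\mu$ occurs in $S_\lambda(E)$
if and only if $\lambda$ dominates $\mu$.

Let $M$ be the quotient of $E^{\otimes 3}$ by the relations
\begin{equation}
\label{eq:M}
[xyz] + [zyx] = 0,
\quad
[xyz] + [yzx] + [zxy] = 0,
\end{equation}
where $[xyz]$ denotes the class of $x \otimes y \otimes z$.
The quotient by the first relation alone is $\twedge^2(E) \otimes E$,
which is $S_{(2,1)}(E) \oplus \twedge^3(E)$ by the Pieri rule.
The second relation removes the summand $\twedge^3(E)$, so $M \cong S_{(2,1)}(E)$.
The symmetric square of $M$ is given by the classical plethysm
$$
S^2(M) \cong S_{(4,2)}(E) \oplus S_{(3,2,1)}(E) \oplus S_{(2,2,2)}(E) \oplus S_{(3,1,1,1)}(E).
$$
The first three partitions dominate $(2,2,2)$.
Hence we obtain the following criterion.

\begin{prop}
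\label{prop:weights}
If neither of the weights $(2,2,2)$ and $(3,1,1,1)$ occurs in a quotient module $Q$ of $S^2(M)$, then $Q = 0$.
\end{prop}

\section{%
Restriction rule for cyclic identities
}

We now restrict a cyclic identity to an orthogonal decomposition $V_n = V_1 \oplus V_{n-1}$.
This plays the role of the staircase argument in the proof that
$N \times N$ matrices have no identity of degree less than $2N$.

\begin{theorem}
\label{thm:rest}
Let $n \ge 2$, and let $c$ be a cyclic identity of rank $n$ on $X = S \sqcup T \sqcup \{ y, z \}$,
where $S$ and $T$ are nonempty.
\begin{enumerate}
\item[(1)]
For every evaluation $a$ of $S$ on $V_1$ and every evaluation $b$ of $T$ on $V_{n-1}$, we have
\begin{equation}
\label{eq:rest1}
\sum_{u \in \Arr(S)} \sum_{v \in \Arr(T)} c(y\,u\,z\,v) \; a_u \otimes b_v = 0
\end{equation}
in $\End(V_1) \otimes \End(V_{n-1})$.
\item[(2)]
Suppose that all letters of $T$ are skew and that $K_{n-1}$ has no multilinear identity of degree $\# T$.
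Then, for every $v \in \Arr(T)$ and every evaluation $a$ of $S$ on $V_1$, we have
\begin{equation}
\label{eq:rest2}
\sum_{u \in \Arr(S)} c(y\,u\,z\,v) \, a_u = 0.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{demo}{Proof}
(1)
Take linear maps $B : V_1 \to V_{n-1}$ and $C : V_{n-1} \to V_1$.
We extend $B$, $C$ and the operators $a_x$ ($x \in S$) and $b_x$ ($x \in T$) to $V_n$,
by letting them be zero on the other summand.
Together with
$$
y \longmapsto B + \ep(y) B^*,
\quad
z \longmapsto C + \ep(z) C^*,
$$
the operators $a_x$ and $b_x$ form an evaluation of $X$ on $V_n$.

The letters $y$ and $z$ cut a cyclic word into two arcs.
If one arc meets both $S$ and $T$, then a letter of $S$ is adjacent to a letter of $T$, and the trace is zero.
Since $S$ and $T$ are nonempty, in all other cyclic words one arc is an arrangement of $S$
and the other is an arrangement of $T$.
These are the words $y\,u\,z\,v$ with $u \in \Arr(S)$ and $v \in \Arr(T)$, and their reversals.
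By (\ref{eq:reversal}) and Definition~\ref{def:cyclic} (i),
a word and its reversal contribute the same amount to the sum in Definition~\ref{def:cyclic} (ii).
Since $B^*$ vanishes on $V_1$ and $C^*$ vanishes on $V_{n-1}$, we obtain
$$
2 \sum_{u, \, v} c(y\,u\,z\,v) \tr (B a_u C b_v) = 0.
$$
Now let $B$ and $C$ have rank one, say $B(\cdot) = \xi(\cdot) q$ and $C(\cdot) = \eta(\cdot) r$,
with vectors $r \in V_1$, $q \in V_{n-1}$ and linear forms $\xi$ on $V_1$, $\eta$ on $V_{n-1}$.
Then $\tr (B a_u C b_v) = \xi(a_u r) \, \eta(b_v q)$.
Thus every matrix entry of the left hand side of (\ref{eq:rest1}) is zero.

(2)
Fix $a$, and apply a linear form on $\End(V_1)$ to the first factor of (\ref{eq:rest1}).
The result is a multilinear polynomial in $T$ that vanishes on $K_{n-1}$.
By assumption all its coefficients are zero.
Since the linear form is arbitrary, (\ref{eq:rest2}) follows.
\end{demo}

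To use this rule we need the identities of low degree in rank one.
Here $K_1 = \mathfrak{sl}_2$, and $H_1$ consists of the scalar matrices.

\begin{prop}
\label{prop:rankone}
\begin{enumerate}
\item[(1)]
$K_1$ has no multilinear identity of degree $2$.
\item[(2)]
If a multilinear polynomial $\sum_u t(u) u$ of degree $3$ vanishes on $K_1$,
then $t$ is of type $(2,1)$ at $1$.
\end{enumerate}
\end{prop}

\begin{demo}{Proof}
(1)
The products $E_{12} E_{21} = E_{11}$ and $E_{21} E_{12} = E_{22}$ of matrix units are linearly independent.

(2)
The matrices $\sigma_1 = E_{11} - E_{22}$, $\sigma_2 = E_{12} + E_{21}$ and $\sigma_3 = \sigma_1 \sigma_2$
lie in $K_1$, are invertible and anticommute with each other.
Let $x$, $y$, $z$ be the three letters, and let $t_x$, $t_y$, $t_z$ be the sums of $t$
over the two words with middle letter $x$, $y$, $z$ respectively.
If we substitute $x = z = \sigma_1$ and $y = \sigma_2$,
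then the words with middle letter $y$ become $-\sigma_2$ and the other words become $\sigma_2$.
Hence $t_y = t_x + t_z$.
The same holds after permuting the letters, so $t_x = t_y = t_z = 0$ by (\ref{eq:three}).
This is condition (i) of Definition~\ref{def:type}.

Next substitute $\sigma_1$, $\sigma_2$, $\sigma_3$ for $x$, $y$, $z$.
We get
$$
t(xyz) + t(yzx) + t(zxy) = t(zyx) + t(xzy) + t(yxz).
$$
By (i) the right hand side is the negative of the left hand side, which proves (ii).
\end{demo}

The case $\# S = 3$ of the restriction rule now takes the following form.

\begin{corollary}
\label{cor:rest}
Under the assumptions of Theorem~\ref{thm:rest} (2), let $\# S = 3$ and $v \in \Arr(T)$.
\begin{enumerate}
\item[(1)]
If all letters of $S$ are skew, then the function $u \mapsto c(y\,u\,z\,v)$ on $\Arr(S)$ is of type $(2,1)$ at $1$.
\item[(2)]
If $S$ consists of a symmetric letter $h$ and two skew letters $x$, $x'$, then
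$$
c(y\,h x x'\,z\,v) + c(y\,x h x'\,z\,v) + c(y\,x x' h\,z\,v) = 0.
$$
\end{enumerate}
\end{corollary}

\begin{demo}{Proof}
Part (1) follows from (\ref{eq:rest2}) and Proposition~\ref{prop:rankone} (2).
For (2), let $a_h$ be the identity of $V_1$ in (\ref{eq:rest2}).
The displayed sum is then the coefficient of $a_x a_{x'}$, and it vanishes by Proposition~\ref{prop:rankone} (1).
\end{demo}

\section{%
Vanishing rules for functions of type $(2,1)$
}

We show that the relations of Corollary~\ref{cor:rest} have no nonzero solution
when they are imposed at overlapping positions.
No matrices occur in this section.

\begin{prop}
\label{prop:five}
Let $\# X = 5$.
If $t : \Arr(X) \to F$ is of type $(2,1)$ at $1$, $2$ and $3$, then $t = 0$.
\end{prop}

\begin{demo}{Proof}
Fix an order on $X$, so that every arrangement has a sign.
By Definition~\ref{def:type} (i), the function $\sgn \cdot \, t$ is invariant under the transpositions
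$(1\,3)$, $(3\,5)$ and $(2\,4)$ of positions.
Hence
$$
\sgn(w) \, t(w) = \tau \{ w_2, w_4 \}
$$
for some function $\tau$ on the two-element subsets of $X$.
A $3$-cycle is even, so Definition~\ref{def:type} (ii) at position $1$ gives
$$
\tau \{ x, q \} + \tau \{ y, q \} + \tau \{ z, q \} = 0
$$
for any four distinct letters $x$, $y$, $z$, $q$.
For fixed $q$ there are four numbers $\tau \{ x, q \}$, and any three of them have sum zero.
Therefore they are equal, and so they are zero.
\end{demo}

\begin{prop}
\label{prop:six}
Let $\# X = 6$, and suppose that $t : \Arr(X) \to F$ satisfies the following two conditions:
\begin{enumerate}
\item[(i)]
$t$ is of type $(2,1)$ at $1$ and at $4$.
\item[(ii)]
$t(abcdef) + t(adcbef) + t(abedcf) + t(adebcf) = 0$ for every $abcdef \in \Arr(X)$.
\end{enumerate}
Then we have $t(def\,abc) = - t(abc\,def)$ for every $abcdef \in \Arr(X)$.
\end{prop}

\begin{remark}
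The polynomials of degree $3$ whose coefficients are of type $(2,1)$ are spanned by the commutators $[xy+yx, z]$,
which are the defining relations of the parabosonic algebra.
Up to a twist by the sign, Proposition~\ref{prop:five} is the known fact
that the dual of this cubic algebra vanishes in degree $5$ (see Dubois-Violette--Popov \cite{DP}).
Proposition~\ref{prop:six} can be viewed as a statement about the homology of the same algebra,
for which see J\'ozefiak--Weyman \cite{JW}.
Our proofs do not depend on these papers.
\end{remark}

\begin{demo}{Proof of Proposition~\ref{prop:six}}
Put $t'(abcdef) = t(defabc)$.
Clearly $t'$ satisfies (i).
By (i) for $t$ we also have $t'(w) = t(\rev{w})$.
Condition (ii) says that the sum of $t$ over each orbit of the group generated by
the transpositions $(2\,4)$ and $(3\,5)$ of positions is zero.
Reversal exchanges these two transpositions, so $t'$ satisfies (ii) as well.
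Hence $\gamma = t + t'$ satisfies (i), (ii) and $\gamma(abcdef) = \gamma(defabc)$.
We have to show that $\gamma = 0$.

Identify $X$ with the basis of $E$, and extend $\gamma$ to a linear form on $E^{\otimes 6}$
that is zero on the basis tensors with a repeated factor.
The relations satisfied by $\gamma$ involve only permutations of positions, so they hold for arbitrary vectors.
Thus $\gamma$ factors through $S^2(M)$.
By taking $b = d = x$ and $c = e = y$ in (ii), we see that it factors further through
the quotient $Q$ of $S^2(M)$ by the relations
\begin{equation}
\label{eq:Q0}
[axy] \, [xyf] = 0
\quad (a, x, y, f \in E).
\end{equation}
This quotient is a $\GL(E)$-module, and it suffices to prove that $Q = 0$.
Polarizing (\ref{eq:Q0}) first in $y$ and then in $x$, we obtain the following relations in $Q$:
\begin{gather}
\label{eq:Q1}
[axy] \, [xy'f] + [axy'] \, [xyf] = 0,
\\
\label{eq:Q2}
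[axy] \, [x'y'f] + [ax'y] \, [xy'f] + [axy'] \, [x'yf] + [ax'y'] \, [xyf] = 0.
\end{gather}
We write $i$ for $e_i$ inside brackets.
By (\ref{eq:M}) we have $[iii] = [iji] = 0$ and $[jii] = -[iij]$.
Moreover, for distinct $i$, $j$, $k$, the elements $[ijk]$, $[jki]$, $[kij]$ span their weight space in $M$
and have sum zero.
According to Proposition~\ref{prop:weights}, there are two weight spaces of $Q$ to examine.

First we consider the weight $(2,2,2)$.
Its weight space is spanned by the products of two of the elements $[123]$, $[231]$, $[312]$, and by
$$
u_1 = [221] \, [331],
\quad
u_2 = [112] \, [332],
\quad
u_3 = [113] \, [223].
$$
Relation (\ref{eq:Q0}) with $(a,x,y,f) = (k,i,j,k)$ gives $[kij] \, [ijk] = 0$.
Hence the product of any two different elements among $[123]$, $[231]$, $[312]$ is zero.
Since the sum of the three is zero, their squares vanish too.
Relation (\ref{eq:Q2}) with $(a,x,x',y,y',f) = (2,1,2,1,3,3)$ reads
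$$
[211] \, [233] + [221] \, [133] + [213] \, [213] + [223] \, [113] = 0,
$$
that is, $u_2 - u_1 + u_3 = 0$.
The same holds after permuting $1$, $2$, $3$, so $u_1 = u_2 = u_3 = 0$ by (\ref{eq:three}).

Next we consider the weight $(3,1,1,1)$, and let $\{ i, j, k \} = \{ 2, 3, 4 \}$.
It follows from (\ref{eq:M}) that
\begin{equation}
\label{eq:middle}
[i1j] = [1ij] - [1ji].
\end{equation}
Hence this weight space is spanned by the six elements
$$
v_{ijk} = [11i] \, [1jk].
$$
Relation (\ref{eq:Q1}) with $(a,x,y,y',f) = (1,1,i,j,k)$ gives $v_{ijk} = - v_{jik}$.
The same relation with $(a,x,y,y',f) = (i,1,1,j,k)$ gives $[i11] \, [1jk] + [i1j] \, [11k] = 0$.
By (\ref{eq:middle}) this means that
$$
v_{ijk} = v_{kij} - v_{kji} = v_{kij} + v_{jki}.
$$
So $v_{234} = v_{342} = v_{423} = 0$ by (\ref{eq:three}), and the other three elements are their negatives.

Both weight spaces are zero, and therefore $Q = 0$.
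\end{demo}

We deduce the vanishing rule that will be applied when the auxiliary variable is symmetric.

\begin{theorem}
\label{thm:rotation}
Let $d = \# X$ be even and at least $6$.
Suppose that $c : \Arr(X) \to F$ satisfies the following two conditions:
\begin{enumerate}
\item[(i)]
$c$ is of type $(2,1)$ at $1$.
\item[(ii)]
$c(w) + c(\rho w) + c(\rho^2 w) = 0$ for all $w \in \Arr(X)$.
\end{enumerate}
Then $c = 0$.
\end{theorem}

\begin{demo}{Proof}
Comparing (ii) for $w$ and for $\rho w$, we find that
\begin{equation}
\label{eq:period}
c(\rho^3 w) = c(w).
\end{equation}

First suppose that $d$ is not divisible by $3$.
Since $\rho$ has order $d$, it is a power of $\rho^3$.
Hence $c(\rho w) = c(w)$, and (ii) becomes $3 c(w) = 0$.

Next suppose that $d = 3j$.
Then $j$ is even.
We divide each word into $j$ consecutive blocks of three letters.
By (i) and (\ref{eq:period}), the function $c$ is of type $(2,1)$ at $1$ and at $4$.
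Also by (i), $c(\rho w)$ changes sign when $w_2$ and $w_4$ are exchanged,
and $c(\rho^2 w)$ changes sign when $w_3$ and $w_5$ are exchanged.
These two exchanges commute.
So it follows from (ii) that the sum of $c$ over each orbit of the group they generate is zero.

Consequently, if we fix $w_7, \dots, w_d$ and regard $c$ as a function of the first six letters,
then Proposition~\ref{prop:six} applies.
It shows that $c$ changes sign when the first two blocks are exchanged.
By (\ref{eq:period}), the same is true for any two adjacent blocks.
Now $\rho^3$ moves the first block to the end, so it is a product of $j-1$ such exchanges.
Hence
$$
c(w) = c(\rho^3 w) = (-1)^{j-1} c(w) = - c(w),
$$
and $c = 0$.
\end{demo}

\section{%
Applications to identities of minimal degree
}

The rules of the two preceding sections give the inductive step for the lower bound.
The following polynomials will show that this bound is attained.

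\begin{definition}
For skew variables $x_1, \dots, x_{4n-3}$ and a symmetric variable $h$, we put
\begin{multline*}
q_n(x_1, \dots, x_{4n-3} ; h)
\\
 =
\sum_{\sigma \in \Sym_{4n-3}} \sgn(\sigma) \sum_{i=0}^{n-1}
 x_{\sigma(1)} \cdots x_{\sigma(4i)} \, [x_{\sigma(4i+1)}, h] \, x_{\sigma(4i+2)} \cdots x_{\sigma(4n-3)},
\end{multline*}
where $[x,h] = xh - hx$.
\end{definition}

All monomials in the expansion of this sum are distinct, so $q_n \neq 0$.
We can now prove the theorem announced in the Introduction.

\begin{theorem}
\label{thm:main2}
Let $n$ be a positive integer.
\begin{enumerate}
\item[(1)]
$K_n$ has no identity of degree less than $4n-1$.
\item[(2)]
A multilinear $*$-identity with $s$ symmetric variables has degree at least $4n-1-s$.
\item[(3)]
The bound in (1) is attained by $q_n(x_1, \dots, x_{4n-3} ; yz+zy)$, where $y$ and $z$ are skew variables.
The bound in (2) for $s=1$ is attained by $q_n$.
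\end{enumerate}
\end{theorem}

\begin{demo}{Proof}
(1)
It is enough to show that $K_n$ has no multilinear identity of degree $d = 4n-2$.
We use induction on $n$.
The case $n=1$ is Proposition~\ref{prop:rankone} (1).

Let $n \ge 2$, let $X$ be a set of $d \ge 6$ skew letters,
and suppose that $p = \sum_{w \in \Arr(X)} c(w) w$ vanishes on $K_n$.
Since $d$ is even, (\ref{eq:reversal}) shows that $p^* = \sum_w c(w) \rev{w}$ vanishes on $K_n$ too.
By treating $p + p^*$ and $p - p^*$ separately, we may assume that
$$
c(\rev{w}) = \delta \, c(w)
\quad\text{for all $w \in \Arr(X)$,}
$$
where $\delta = \pm 1$.
We adjoin a letter $x_0$ of sign $\delta$ and put $X_0 = X \sqcup \{ x_0 \}$, so that $\ep(X_0) = \delta$.
Every element of $\Cyc(X_0)$ is represented by a unique word $x_0 w$ with $w \in \Arr(X)$,
and we define $\widehat{c}(x_0 w) = c(w)$.
The reversal of the cyclic word $x_0 w$ is $x_0 \rev{w}$, and $\tr(x_0 p)$ vanishes under every evaluation.
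Hence $\widehat{c}$ is a cyclic identity of rank $n$.

In any decomposition $X_0 = S \sqcup T \sqcup \{ y, z \}$ with $\# S = 3$, we have
$$
\# T = d - 4 = 4(n-1) - 2.
$$
So, by the induction hypothesis, Corollary~\ref{cor:rest} applies whenever all letters of $T$ are skew.

First we treat the case $\delta = -1$.
All letters of $X_0$ are skew, so Corollary~\ref{cor:rest} (1) applies to any three consecutive letters
of any cyclic word, with their two neighbors as $y$ and $z$.
Choose five letters of $X_0$ and an arrangement $v$ of the remaining letters.
The function $u \mapsto \widehat{c}(u\,v)$ on the arrangements of the five letters
is of type $(2,1)$ at $1$, $2$ and $3$.
By Proposition~\ref{prop:five} it is zero.
Hence $c = 0$.

Next we treat the case $\delta = 1$.
Now $x_0$ is symmetric, and we have to keep it out of $T$.
We first take $y = x_0$.
Then Corollary~\ref{cor:rest} (1) says that $c$ is of type $(2,1)$ at $1$.
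We then take $x_0 \in S$.
Given $w \in \Arr(X)$, write $w = x x' z\,v\,y$ with letters $x$, $x'$, $z$, $y$,
and put $S = \{ x_0, x, x' \}$.
As cyclic words, we have
$$
y\,x_0 x x'\,z\,v = x_0 \, w,
\quad
y\,x x_0 x'\,z\,v = x_0 \, (\rho w),
\quad
y\,x x' x_0\,z\,v = x_0 \, (\rho^2 w).
$$
Thus Corollary~\ref{cor:rest} (2) gives $c(w) + c(\rho w) + c(\rho^2 w) = 0$.
Theorem~\ref{thm:rotation} now shows that $c = 0$, and the induction is complete.

(2)
If $y, z \in K_n$, then $yz + zy \in H_n$.
Given a multilinear $*$-identity of degree $d$,
replace each symmetric variable $h_j$ by $y_j z_j + z_j y_j$, where $y_j$ and $z_j$ are new skew variables.
Different monomials give rise to disjoint sets of monomials, so the result is nonzero.
It is an identity of $K_n$ of degree $d+s$, and $d + s \ge 4n-1$ by (1).

(3)
The polynomial $q_n$ has degree $4n-2$, and it is a $*$-identity by Proposition~\ref{prop:qn} below.
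The substitution used in (2) turns it into an identity of $K_n$ of degree $4n-1$.
\end{demo}

As recalled in Theorem~\ref{thm:GV}, the existence of an identity of $K_n$ of degree $4n-1$
is due to Giambruno and Valenti.
The proof below uses Rosset's method of Grassmann coefficients \cite{Ro},
combined with the Pfaffian Cayley--Hamilton theorem as in Rowen \cite{R}.

\begin{prop}
\label{prop:qn}
We have $q_n(x_1, \dots, x_{4n-3} ; h) = 0$ for all $x_1, \dots, x_{4n-3} \in K_n$ and $h \in H_n$.
\end{prop}

\begin{demo}{Proof}
Let $\Lambda$ be the Grassmann algebra with generators $\theta_0, \theta_1, \dots, \theta_{4n-3}$.
We extend $*$ and $\tr$ to $\Lambda \otimes \End(V_n)$ by $\Lambda$-linearity, and put
$$
Y = \sum_{i=1}^{4n-3} \theta_i x_i,
\quad
W = Y h - h Y,
\quad
Z = Y^4 + \theta_0 W.
$$
Reversing a product of four $\theta_i$ does not change it, so $(Y^4)^* = Y^4$.
Also $W^* = - h Y + Y h = W$.
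Hence $Z \in A \otimes H_n$, where $A$ is the even part of $\Lambda$, which is commutative.

For $i \ge 1$, the entries of $Y$ and $Y^{4i-1}$ are odd,
so $\tr (Y \cdot Y^{4i-1}) = - \tr (Y^{4i-1} \cdot Y)$ and $\tr Y^{4i} = 0$.
For $i \ge 0$, the entries of $h Y^{4i}$ are even, so
$$
\tr (W Y^{4i}) = \tr (h Y^{4i} Y) - \tr (h Y Y^{4i}) = 0.
$$
Since $\theta_0^2 = 0$, we have
$$
Z^k = Y^{4k} + \theta_0 \sum_{i=0}^{k-1} Y^{4i} \, W \, Y^{4(k-1-i)},
$$
and therefore $\tr Z^k = 0$ for all $k \ge 1$.
By Proposition~\ref{prop:CH} we have $Z^n = 0$.
The coefficient of $\theta_0 \theta_1 \cdots \theta_{4n-3}$ in $Z^n$ is $q_n(x_1, \dots, x_{4n-3} ; h)$.
\end{demo}

Theorem~\ref{thm:main2} also gives a range in which the single traces
of the symplectic Lie algebra have only the obvious relations.

\begin{corollary}
\label{cor:traces}
Let $2 \le m \le 4n-1$.
Every linear relation among the functions $\tr (x_{\sigma(1)} \cdots x_{\sigma(m)})$, $\sigma \in \Sym_m$,
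on $(K_n)^m$ follows from the invariance under rotation and from
$\tr (x_m \cdots x_1) = (-1)^m \tr (x_1 \cdots x_m)$.
\end{corollary}

\begin{demo}{Proof}
Modulo these two rules, a relation is a cyclic identity $c$ of rank $n$ in $m$ skew letters.
Write it as $\tr (x_m p) = 0$ with $p = \sum_w c(x_m w) w$.
By Definition~\ref{def:cyclic} (i) and (\ref{eq:reversal}), the values of $p$ on $K_n$ lie in $K_n$.
The trace form is nondegenerate on $K_n$, so $p$ vanishes on $K_n$.
Since $p$ has degree $m-1 < 4n-1$, we conclude that $p = 0$.
\end{demo}

\begin{remark}
The identity in Theorem~\ref{thm:main2} (3) need not generate all identities of minimal degree.
If $n=2$ and $x, y \in K_2$, then $[x^2,y]$ is a traceless element of $H_2$,
so its square is a scalar by the Pfaffian Cayley--Hamilton theorem.
Thus $[[x^2,y]^2, z]$ is an identity of $K_2$ of degree $7$ in three variables.
On the other hand, $q_2$ is alternating in five variables,
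so it has no nonzero consequence of degree $7$ in three skew variables.
\end{remark}

Two questions are left open by our method.
The first is to classify the identities of $K_n$ of degree $4n-1$.
The second is whether Hill's degree $4n-3$ is minimal among all $*$-identities for $n \ge 2$;
Theorem~\ref{thm:main2} (2) shows that a multilinear $*$-identity of smaller degree
would need at least three symmetric variables.

\end{document}
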